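# A short proof of the Tate-linear conjecture for proper subvarieties with unramified monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruofan Jiang proved that a proper Tate-linear subvariety of the mod $p$ Siegel modular variety is special when its $p$-adic monodromy is unramified. We prove this using Grothendieck–Messing theory and a count of sections, without rigid geometry or integral $p$-adic Hodge theory. Properness is needed only in codimension one. We also shorten the proof of Jiang's implications $\mathrm{MT}_p\Leftrightarrow\mathrm{logAL}_p\Rightarrow\mathrm{geoAO}_p$.

## 1. Introduction

The deformation space of an ordinary abelian variety is a formal torus, and reductions of Shimura subvarieties are linear for this structure. Chai [Ch03] conjectured that they are the only linear subvarieties. Jiang [J23, J25] placed this conjecture in a family of statements about monodromy and unlikely intersections, which we now recall.

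Put $\mathbb F=\overline{\mathbb F}_p$, $W=W(\mathbb F)$ and $K=W[1/p]$, and fix $\overline K\subseteq\mathbb C$. Let $\mathscr A_g$ be the moduli scheme of principally polarized abelian varieties with level $N\geq3$ prime to $p$. Write $A$ for the universal family and its pullbacks. A generically ordinary irreducible subvariety $T\subseteq\mathscr A_{g,\mathbb F}$ is

- **special** if it is dense in a component of the reduction of a special subvariety in characteristic $0$;
- **Tate-linear** if its completion $T^{/x}$ at some ordinary point is a formal subtorus of $\mathscr A_{g,\mathbb F}^{/x}$.

Let $f:X\to\mathscr A^{\mathrm{ord}}_{g,\mathbb F}$ be a morphism from a smooth connected variety, and let $x\in X(\mathbb F)$. Choose a model of $f$ over a finite field, with generic point $\eta$. For a prime $u$, let $G_u$ be the neutral component of the monodromy group of $H^1(A)$ on this model. The cohomology is étale if $u\ne p$ and overconvergent crystalline if $u=p$. Let $\mathcal S$ be a minimal special subvariety in characteristic $0$ whose reduction contains $f(X)$, and let $H$ be its generic Mumford–Tate group. The three statements are:

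- $\mathrm{MT}_p$: $G_u=H_{\mathbb Q_u}$ for every $u$.
- $\mathrm{logAL}_p$: the smallest formal subtorus $\mathscr T_{f,x}$ containing the image of $X^{/x}$ is a component of the germ of a special subvariety.
- $\mathrm{geoAO}_p$, for an immersion $f$: if $X$ contains a Zariski dense collection of positive dimensional special subvarieties, then $X$ is quasi-weakly special in the sense of [J23]. This means that its closure is an almost product with a positive dimensional special factor; see §5.

### 1.1. Main results

The monodromy of a subvariety $T$ means that of its smooth ordinary locus $T^\circ$.

**Theorem 1.1.** *Let $p>2$, and let $T\subseteq\mathscr A_{g,\mathbb F}$ be a Tate-linear subvariety for which $G_p$ is unramified. Suppose that $T$ is proper or, more generally, open in a projective variety with complement of codimension at least $2$. Then $T$ is special.*

The proper case is [J25, Theorem 1.15 = Theorem 6.1], where $p>2$ is a standing assumption. This theorem is our main subject. We also reprove the other principal theorem of that paper, [J25, Theorem 1.7]. We do not revisit its applications to particular abelian varieties.

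**Theorem 1.2.** *Let $f$ be as above.*

1. *$\mathrm{MT}_p$ and $\mathrm{logAL}_p$ are equivalent for $f$.*
2. *If $f$ is an immersion, then $\mathrm{MT}_p$ implies $\mathrm{geoAO}_p$.*
3. *The Tate conjecture for powers of $A_\eta$ and for CM abelian varieties over number fields implies $\mathrm{MT}_p$.*
4. *$\mathrm{MT}_p$ and the Hodge conjecture for abelian varieties of dimension $g$ imply the Tate conjecture for $A_\eta$.*

### 1.2. Local lifts and algebraization

The torus $T^{/x}$ lifts to a formal torus over $W$. By a theorem of Moonen, it is enough to show that this lift is algebraic. Chai [Ch03] lifted all of $T^\circ$, and proposed extending the lift across the non-ordinary points in order to algebraize it. Xia [Xi] obtained lifting theorems for certain proper curves.

Jiang constructs an extension as a rigid analytic space. He controls it using semistable alterations, relative integral $p$-adic Hodge theory and Breuil–Kisin modules. He then repeats the construction twice to handle the singularities of $T$, proves properness, and applies rigid GAGA.

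We construct no global lift. After an isogeny, as in [J25], the proof has three steps.

1. The monodromy group has a reductive model $\mathcal G$, and $\mathrm{GL}_{2g}/\mathcal G$ is affine. An integral $\mathcal G$-structure on one formal neighbourhood therefore extends over every affine open containing it.
2. On each such open, we lift the Hodge filtration arbitrarily inside the flag variety of $\mathcal G$. This gives a local lift of the family.
3. These unrelated lifts show that a modular form which is integral on the formal torus reduces to a section without poles. Counting such sections bounds the dimension of the Zariski closure of the torus.

The ingredients have earlier sources. Colliot-Thélène and Sansuc [CS] used affine quotients to extend torsors. Deforming the Hodge filtration inside a reductive group appears in Faltings [Fa] and Kisin [Ki]. Algebraization by counting sections goes back to Poincaré and Siegel; see [Bo].

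For Theorem 1.2, a theorem of Borel and de Siebenthal replaces the classification of Mumford–Tate pairs and the auxiliary compatible systems of [J25]. Reduction to an equality of ranks is familiar from the classical Mumford–Tate conjecture [LP]. Part (2) keeps Jiang's outline, but a compactness argument replaces his geometric squeeze theorem. Parts (3) and (4) essentially follow his arguments.

### 1.3. Organization of the paper

Section 2 collects background. Section 3 proves Theorem 1.1. Sections 4 and 5 prove Theorem 1.2 and are independent of Section 3. No result proved in [J25] is used.

## 2. Preliminaries

### 2.1. Canonical coordinates

Let $B_0$ be an ordinary abelian variety over $\mathbb F$. Then $H^1_{\mathrm{cris}}(B_0/W)=\Lambda\otimes_{\mathbb Z_p}W$, where $\Lambda=\Lambda^0\oplus\Lambda^1$ and $\Lambda^i=\{v:\varphi v=p^iv\}$. We call $\Lambda$ the lattice of $B_0$.

Put $V=\Lambda[1/p]$, and let $\mu$ be the cocharacter of weight $i$ on $V^i$. For a $\mu$-stable subspace $\mathfrak a\subseteq\operatorname{End}V$, write $\mathfrak a^j$ for its part of weight $j$. Set
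$$\mathfrak u=(\operatorname{End}V)^{-1}=\operatorname{Hom}(V^1,V^0),\qquad\mathfrak u_\Lambda=\operatorname{Hom}(\Lambda^1,\Lambda^0).$$

**Theorem 2.1** (Serre–Tate, Katz [Ka, §§2–4]).

(a) *The deformation space of $B_0$ is $\mathfrak u_\Lambda\otimes\widehat{\mathbb G}_{m,W}$. View its points as pairings $q:T_pB_0\times T_pB_0^\vee\to\widehat{\mathbb G}_m$. A homomorphism $\iota:B_0\to B_0'$ lifts to the deformations $q,q'$ if and only if $q(\alpha,\iota^\vee\beta)=q'(\iota\alpha,\beta)$ for all $\alpha,\beta$.*

(b) *The first de Rham cohomology of the universal deformation is $\Lambda\otimes\mathcal O$, compatibly with the above identification at the origin. Its Hodge filtration is $\Lambda^1\otimes\mathcal O$, and its connection is $d+d\log q$.*

A subspace $\mathfrak t\subseteq\mathfrak u$ defines a subtorus $\mathscr T(\mathfrak t,\Lambda)=(\mathfrak t\cap\mathfrak u_\Lambda)\otimes\widehat{\mathbb G}_{m,W}$. We call $\mathfrak t$ its cocharacter space.

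**Lemma 2.2.** *Let $p>2$. Let $G\subseteq\mathrm{GL}(V)$ be a connected reductive group containing $\mu$, with Lie algebra $\mathfrak g$, and let $P\subseteq G$ be the stabilizer of $V^1$. If the Hodge filtration of a lift of $B_0$ to $W$ lies in $G/P$, then its parameter $q$ lies in $\mathscr T(\mathfrak g^{-1},\Lambda)$.*

*Proof.* By Theorem 2.1(b), the horizontal sections are $(1-\log q)v$. So the Hodge filtration of the lift, viewed in $V_K$, is $(1+\log q)V^1_K$.

The map $n\mapsto(1+n)V^1$ identifies $\mathfrak u$ with an open subset of the Grassmannian. Its intersection with $G/P$ is irreducible of dimension $\dim\mathfrak g^{-1}$. This intersection contains $\mathfrak g^{-1}$, since $1+n=\exp n$, so it equals $\mathfrak g^{-1}$.

Hence $\log\chi(q)=0$ for each character $\chi$ trivial on $\mathscr T(\mathfrak g^{-1},\Lambda)$. As $p>2$, the logarithm is injective on $1+pW$, so $\chi(q)=1$. ∎

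### 2.2. Crystalline monodromy

Let $f$ and $x$ be as in the introduction, and take $B_0=A_x$. The Dieudonné–Manin fibre functor realizes $G=G_p$ as a connected reductive subgroup of $\mathrm{GL}(V)$ containing $\mu$. As $x$ varies, the lattices $\mathfrak u_\Lambda$ form a lisse $\mathbb Z_p$-sheaf $\mathcal U$ on the finite field model. Let $\Gamma\subseteq\mathrm{GL}(\mathfrak u_\Lambda)$ be its monodromy.

**Theorem 2.3** (Chai, D'Addezio).

(a) *The cocharacter space of $\mathscr T_{f,x}$ is $\mathfrak g^{-1}$.*

(b) *Up to scalars, the Zariski closure of $\Gamma$ contains the image of the centralizer $Z_G(\mu)$.*

This formulation is [J23, Theorem 4.2], and it is also an input of [J25]. It combines two results. The convergent monodromy group is the parabolic subgroup stabilizing the slope filtration [DA23, Theorem 1.1.1]. The monodromy over $X^{/x}$ is its unipotent radical ([Ch03, §§3–4]; see also [DvH]).

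The number $\dim\mathfrak g^{-1}$ is the multiplicity of a slope in a subobject of $\operatorname{End}H^1_{\mathrm{cris}}(A)$, so it does not depend on $x$. In particular, a Tate-linear $T$ is Tate-linear at every point of $T^\circ$.

### 2.3. Special subvarieties

**Theorem 2.4.**

(a) (Noot [No, Theorem 3.7]) *The completion at an ordinary point of the closure in $\mathscr A_g$ of a special subvariety is a finite union of torsion translates of formal subtori.*

(b) (Tsimerman [Ts]) *An irreducible closed subvariety of $\mathscr A_{g,\mathbb C}$ with a Zariski dense set of CM points is special.*

We use (b) only when the closure of the subvariety has a formal subtorus as a branch. That case is an earlier theorem of Moonen [Mo, §3 and Theorem 4.5].

## 3. Tate-linearity and algebraization

Let $T$ be as in Theorem 1.1, of dimension $d$. Fix $x\in T^\circ(\mathbb F)$ at which $G=G_p$ is unramified, and let $\Lambda_A\subseteq V$ be the lattice of $A_x$. Put $\mathfrak t=\mathfrak g^{-1}$. By Theorem 2.3(a), $\dim\mathfrak t=d$ and $T^{/x}$ is the special fibre of $\mathscr T_A=\mathscr T(\mathfrak t,\Lambda_A)$.

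### 3.1. Changing the lattice

Choose a maximal split torus of $G$ containing $\mu$, and a hyperspecial point of its apartment. This gives a reductive $\mathbb Z_p$-model $\mathcal G$ of $G$ to which $\mu$ extends. For $p>2$, a faithful representation of $G$ extends to a closed immersion of $\mathcal G$ into the linear group of a lattice [Ki, Lemma 2.3.1]. After scaling, we obtain
$$\mathcal G\subseteq\mathrm{GL}(\Lambda),\qquad p^m\Lambda_A\subseteq\Lambda\subseteq\Lambda_A.$$
Since $\Lambda$ is graded by $\mu$, the module $\Lambda\otimes W$ is a Dieudonné submodule. So $\Lambda$ is the lattice of $A_x/C_x$ for a subgroup scheme $C_x\subseteq A_x[p^m]$.

**Lemma 3.1.** *There is a smooth connected variety $X$ of dimension $d$, with a morphism $X\to T$ that is finite surjective over $T^\circ$, and a point above $x$ (again called $x$), with the following properties.*

(a) *$X$ is open in a normal projective variety $\overline X$, with complement of codimension at least $2$.*

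(b) *$C_x$ extends to a finite flat subgroup scheme $C\subseteq A[p^m]$ over $X$.*

(c) *For any representation $E$ of $\mathrm{GL}(V)$, each $G$-invariant vector of $E$ is the value at $x$ of a global section of the isocrystal $E(H^1_{\mathrm{cris}}(A))$ on $X$.*

*Proof.* Pass to a finite étale cover of $T^\circ$ with connected monodromy, and pull back by the $m$-th power of Frobenius. Then $A[p^m]$ is the product of a multiplicative group scheme and an étale one, namely the kernels of the iterated Frobenius and Verschiebung. Over a further connected finite étale cover $X^\circ$, it becomes $A_x[p^m]\times X^\circ$. So $C_x$ extends over $X^\circ$.

Let $\overline X$ be the normalization of the given compactification of $T$ in the function field of $X^\circ$. Inside the preimage of $T$, let $X$ be the open set where $\overline X$ is smooth and the schematic closure of $C$ in $A[p^m]$ is flat. It contains $X^\circ$ and all points of codimension one. This proves (a) and (b).

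By the definition of $G$, an invariant vector gives a morphism of $F$-isocrystals $\mathbf 1\to E(H^1_{\mathrm{cris}}(A))$ on $X^\circ$. It extends to $X$, because restriction of $F$-isocrystals from a smooth variety to a dense open subset is fully faithful [Ke, Theorem 5.3]. ∎

Put $B=A/C$. Pull back the polarization of $A$ along the isogeny $B\to A$ induced by $p^m$, and transport the level structure. We get a morphism
$$b:X\to\mathscr N\subseteq\mathbb P^r_W,$$
where $\mathscr N$ is Mumford's quasi-projective moduli scheme for polarizations of the resulting degree. Write
$$\mathscr T_B=\mathscr T(\mathfrak t,\Lambda)=\operatorname{Spf}O,\qquad O\simeq W[[y_1,\dots,y_d]].$$

**Lemma 3.2.**

(a) *The polarization of $B_x$ lifts over $\mathscr T_B$, giving a morphism $\tau:\operatorname{Spec}O\to\mathscr N$. The abelian schemes over $\mathscr T_A$ and $\mathscr T_B$ become isogenous over the torus $\mathscr T'$ with cocharacter lattice $\mathfrak t\cap\mathfrak u_\Lambda\cap\mathfrak u_{\Lambda_A}$.*

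(b) *The classifying map of $B$ over $X^{/x}$ factors through $\mathscr T_B$, and $O/p\to\widehat{\mathcal O}_{X,x}$ is injective.*

*Proof.* Over a formal torus, the criterion of Theorem 2.1(a) is a linear condition on cocharacters, so it can be checked after inverting $p$. It holds for the isogeny by construction. It holds for the polarization of $B_x$ because it holds for that of $A_x$. This proves (a).

By the same criterion, the parameters of $A$ and $B$ over $X^{/x}$ agree in $\mathfrak u\otimes_{\mathbb Z_p}(1+\mathfrak m_x)$. Since $1+\mathfrak m_x$ is torsion free, the parameter of $B$ lies in $\mathscr T_B$. For large $n$, its composite with $p^n:\mathscr T_B\to\mathscr T_A$ is $p^n$ times the finite map $X^{/x}\to T^{/x}$. Thus $O/p\to\widehat{\mathcal O}_{X,x}$ is a finite homomorphism between domains of dimension $d$, and so is injective. ∎

### 3.2. Local lifts

Let $U\subseteq X$ be an affine open containing $x$. Write $U=\operatorname{Spec}R/p$, with $R$ a $p$-adically complete flat $W$-algebra. Let $\widehat R\simeq W[[t_1,\dots,t_d]]$ be its completion at $x$.

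The map $R/p\to\widehat R/p$ is injective. Hence every finite projective $R$-module $Q$ satisfies
$$Q\subseteq Q\otimes\widehat R\qquad\text{and}\qquad Q[1/p]\cap(Q\otimes\widehat R)=Q.\tag{$*$}$$

**Proposition 3.3.** *The morphism $b|_U$ lifts to a morphism $\tilde b:\operatorname{Spec}R\to\mathscr N$ whose restriction to $\widehat R$ factors through $\tau$.*

*Proof.* Let $M$ be the value on $R$ of the crystal $H^1_{\mathrm{cris}}(B)$.

*Step 1: a $\mathcal G$-structure on $M$.* Since $\mathcal G$ is reductive, $\mathrm{GL}(\Lambda)/\mathcal G$ is affine, flat and of finite type over $\mathbb Z_p$ [Al, Theorem 9.4.1 and Corollary 9.7.7]. Choose a finitely generated $\mathrm{GL}(\Lambda)$-stable submodule that generates its coordinate ring, and let $E$ be the dual representation. We obtain a vector $s\in E$ whose orbit map is a closed immersion
$$\mathrm{GL}(\Lambda)/\mathcal G\hookrightarrow E.$$
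By Lemma 3.1(c), $s$ extends to a horizontal section $s_M\in E(M)[1/p]$.

Lift $O/p\to\widehat R/p$ to a map $O\to\widehat R$ which takes the point $t=0$ to the origin of $\mathscr T_B$. Theorem 2.1(b) then gives a frame
$$M\otimes\widehat R=\Lambda\otimes\widehat R.$$
In this frame the connection matrix has coefficients in $\mathfrak t$, and the Hodge filtration of $B$ is $\Lambda^1\otimes\widehat R/p$. Since $\mathfrak t\subseteq\mathfrak g$ kills $s$, the constant section $s$ is horizontal. It agrees with $s_M$ at $t=0$, so it equals $s_M$.

By $(*)$, the section $s_M$ lies in $E(M)$. It factors through the closed subscheme $\operatorname{Isom}(\Lambda_R,M)/\mathcal G$ of $E(M)$, because it does so over $\widehat R$ and $R\to\widehat R$ is injective. Therefore the frames taking $s$ to $s_M$ form a $\mathcal G$-torsor $\mathcal P$ over $R$.

*Step 2: lifting the Hodge filtration.* Let $P\subseteq\mathcal G$ be the stabilizer of $\Lambda^1$, which is the parabolic subgroup attached to $\mu$. Then
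$$\mathrm{Fl}=\mathcal P\times^{\mathcal G}(\mathcal G/P)$$
is smooth over $R$ and closed in the Grassmannian of $M$. The Hodge filtration of $B$ is an $R/p$-point of this Grassmannian. It lies in $\mathrm{Fl}$ over $\widehat R/p$, hence over $R/p$.

By smoothness, it lifts to a point $\mathrm{Fil}\in\mathrm{Fl}(R)$. As $p>2$, Grothendieck–Messing theory [Me, Chapter V] provides a formal abelian scheme $\widetilde B$ over $R$ lifting $B$, with Hodge filtration $\mathrm{Fil}$.

*Step 3: the germ at $x$.* Let $q$ be the Serre–Tate parameter of $\widetilde B$ over $\widehat R$, and let $a:\widehat R\to W$ be a $W$-point. The crystalline identification $M\otimes_aW=\Lambda\otimes W$ takes $s_M$ to $s$. Hence it takes $\mathrm{Fl}_a$ to $\mathcal G/P$. Lemma 2.2 now gives $q(a)\in\mathscr T_B(W)$. A power series vanishing on $(pW)^d$ is zero, so $q$ itself lies in $\mathscr T_B$.

By Lemma 3.2(a), the polarization of $B$ therefore lifts over $\widehat R$. Its crystalline realization thus respects the lifted Hodge filtrations over $\widehat R$, and by $(*)$ also over $R$. So the polarization lifts over $R$, and $\widetilde B$ is algebraic. The level structure lifts uniquely, and we obtain $\tilde b$. ∎

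### 3.3. Algebraization

**Proposition 3.4.** *The Zariski closure of $\tau(\operatorname{Spec}O[1/p])$ in $\mathbb P^r_K$ has dimension at most $d$.*

*Proof.* Let $z_0$ be a homogeneous coordinate that does not vanish at $b(x)$. The Hilbert function of the closure is $k\mapsto\dim_K\Sigma_k$, where
$$\Sigma_k=\{\tau^*(\Phi/z_0^k):\Phi\in K[z_0,\dots,z_r]\text{ homogeneous of degree }k\}\subseteq O[1/p].$$
The intersection $I_k=\Sigma_k\cap O$ is a $W$-lattice in $\Sigma_k$. By Lemma 3.2(b), there are injections
$$I_k/p\hookrightarrow O/p\hookrightarrow\widehat{\mathcal O}_{X,x}.$$
Put $L=b^*\mathcal O(1)$. We claim that for $h=\tau^*(\Phi/z_0^k)\in I_k$, the germ $\bar h\,z_0^k$ extends to a section of $L^k$ on all of $X$.

Take $U$, $R$ and $\tilde b$ as in Proposition 3.3. The section $\tilde b^*\Phi$ lies in $\tilde b^*\mathcal O(k)[1/p]$. Over $\widehat R$ it is the pullback of $hz_0^k$, which is integral. By $(*)$ it is integral over $R$. Its reduction is a section of $L^k$ on $U$ with germ $\bar h\,z_0^k$.

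Since $X$ is quasi-projective, the affine opens containing $x$ cover $X$. The sections just constructed agree on overlaps, because they have the same germ at $x$. This proves the claim, and gives
$$\dim_K\Sigma_k=\dim_{\mathbb F}I_k/p\leq h^0(X,L^k).$$
Finally, $L$ comes from a Weil divisor on $\overline X$, which is bounded above by an ample Cartier divisor $D$. Lemma 3.1(a) gives $h^0(X,L^k)\leq h^0(\overline X,kD)$, and this grows at most like a constant times $k^d$. ∎

### 3.4. Proof of the main theorem

*Proof of Theorem 1.1.* Let $\mathscr Z\subseteq\mathscr A_{g,W}$ be the Zariski closure of $\mathscr T_A$. It is integral and flat over $W$. Its generic fibre is geometrically irreducible, since $\mathcal O(\mathscr T_A)\otimes_W\overline K$ is a domain.

Consider the two abelian varieties of Lemma 3.2(a) over an algebraic closure of the fraction field of $\mathcal O(\mathscr T')$. By Proposition 3.4, the one coming from $\mathscr T_B$ is defined over an algebraically closed subfield of transcendence degree at most $d$ over $K$. In characteristic $0$, any isogenous abelian variety is defined over the same subfield, together with its polarizations and level structures. Hence $\dim\mathscr Z_K\leq d$.

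It follows that $\dim\mathscr Z_{\mathbb F}\leq d$. Since $\mathscr Z_{\mathbb F}$ contains $T^{/x}$, the variety $T$ is dense in one of its components. The torsion points of $\mathscr T_A$ are Zariski dense in $\mathscr T_A$. They are CM points, being isogenous to the canonical lift. By Theorem 2.4(b), $\mathscr Z_{\overline K}$ is special, and so is $T$. ∎

## 4. Proof of $\mathrm{MT}_p\Leftrightarrow\mathrm{logAL}_p$

We return to a general morphism $f:X\to\mathscr A^{\mathrm{ord}}_{g,\mathbb F}$.

### 4.1. Frobenius tori

Let $\tilde x$ be the canonical lift of $f(x)$, and let $V_{\mathrm B}$ be its first rational Betti cohomology. Comparison identifies $V_{\mathrm B}\otimes\mathbb Q_p$ with $V$, compatibly with cycle classes, and identifies the Hodge cocharacter with $\mu$. The Frobenius endomorphism of $A_x$ lifts to $\tilde x$. The neutral component of the algebraic group it generates is a $\mathbb Q$-torus $S\subseteq\mathrm{GL}(V_{\mathrm B})$, and $S_{\mathbb Q_p}\subseteq G_p$.

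We use three known facts, which are also inputs of [J25].

- **(F1)** [J23, §4] The possible choices of $\mathcal S$ are Hecke translates of one another. One can choose $\mathcal S$ through $\tilde x$ so that $G_u\subseteq H_{\mathbb Q_u}$ for all $u$.
- **(F2)** [dJ, Theorem 2.6] The commutant of $G_p$ in $\operatorname{End}V$ is $\operatorname{End}(A_{\bar\eta})\otimes\mathbb Q_p$.
- **(F3)** [DA20, Theorems 1.2.1 and 1.2.2] The dimension of $G_u$ is independent of $u$. For a Zariski dense set of points $x$, the torus $S_{\mathbb Q_p}$ is maximal in $G_p$.

Call the points in (F3) **maximal**. At a maximal point, $\mu$ factors through $S$, because it centralizes $S$.

**Lemma 4.1.** *Suppose that $G_p\subseteq H'_{\mathbb Q_p}$, where $H'\subseteq\mathrm{GL}(V_{\mathrm B})$ is a connected reductive $\mathbb Q$-group of the same rank as $G_p$. Then $G_p$ is defined over $\mathbb Q$.*

*Proof.* The algebra $\Delta=\operatorname{End}(A_{\bar\eta})\otimes\mathbb Q$ acts on $A_x$ up to isogeny, hence on $V_{\mathrm B}$. By (F2), the centre $Z$ of $G_p$ lies in $\Delta_{\mathbb Q_p}$. Therefore
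$$G_p\subseteq Z_{H'}(\Delta)^\circ_{\mathbb Q_p}\subseteq Z_{H'}(Z)^\circ.$$
A connected reductive subgroup of maximal rank is the connected centralizer of its own centre [BdS]. So both inclusions are equalities. ∎

### 4.2. The equivalence

*Proof of Theorem 1.2(1).* Put $\mathfrak h=\operatorname{Lie}H$. We have $\dim\mathcal S=\dim\mathfrak h^{-1}$ and $\dim\mathscr T_{f,x}=\dim\mathfrak g^{-1}$. By Theorem 2.4(a), some component of the germ of the reduction of $\mathcal S$ is a torus containing $\mathscr T_{f,x}$. By (F1), $\mathcal S$ has the least dimension among special subvarieties whose reduction contains $f(X)$. Hence
$$\mathrm{logAL}_p\iff\mathfrak g^{-1}=\mathfrak h^{-1}.$$
This condition is independent of $x$, and it follows from $\mathrm{MT}_p$.

Conversely, assume it, and take $x$ maximal. Since $\mathfrak g$ and $\mathfrak h$ are reductive, we also have $\mathfrak g^1=\mathfrak h^1$. Let $\mathfrak s$ be a geometric simple factor of $\mathfrak h$ with $\mathfrak s^{-1}\ne0$. It equals its nonzero ideal $\mathfrak s^{-1}+[\mathfrak s^{-1},\mathfrak s^1]+\mathfrak s^1$. Thus $\mathfrak s$ is an ideal of $\mathfrak g_{\overline{\mathbb Q}_p}$, and $\operatorname{Lie}S$ contains a Cartan subalgebra of $\mathfrak s$.

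As $H$ is a generic Mumford–Tate group, $\mu$ factors through no proper normal $\mathbb Q$-subgroup. So every geometric simple factor of $\mathfrak h$ is Galois conjugate to such an $\mathfrak s$, and $S$ surjects onto $H/H^{\mathrm{der}}$. Since $S$ is defined over $\mathbb Q$, it is therefore a maximal torus of $H$.

By Lemma 4.1, $G_p$ is defined over $\mathbb Q$. It thus contains every simple factor of $H$, as well as $S$. Hence $G_p=H_{\mathbb Q_p}$. The other primes follow from (F1) and (F3). ∎

### 4.3. Cycle conjectures

*Proof of Theorem 1.2(3).* Fix $l\ne p$. The group $G_l$ is reductive, so by hypothesis it is the stabilizer in $\mathrm{GSp}$ of the classes of finitely many cycles $\gamma_\alpha$ on powers of $A_{\bar\eta}$. After shrinking $X$ and passing to a finite étale cover, these cycles spread out over $X$. Take $x$ maximal.

We use a pairing argument as in [Mi]. On powers of $A_{\tilde x}$, the $S$-invariant Betti classes are Hodge classes. They are algebraic, since the Tate conjecture implies the Hodge conjecture for CM abelian varieties [Po]. The Poincaré pairing is perfect on $S$-invariants. So there is a unique rational $S$-invariant class $c_\alpha$ that pairs with algebraic classes as $\gamma_{\alpha,x}$ pairs with their reductions. The $l$-adic and crystalline classes of $\gamma_{\alpha,x}$ are $S$-invariant and have these same pairings. Hence both equal $c_\alpha$.

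Let $H'\subseteq\mathrm{GSp}(V_{\mathrm B})$ be the stabilizer of the $c_\alpha$. Then $H'_{\mathbb Q_l}=G_l$ and $G_p\subseteq H'_{\mathbb Q_p}$, with equality by (F3). As $H'$ contains $S$, it defines a special subvariety through $\tilde x$. Its branch at $\tilde x$ has Kodaira–Spencer image $\mathfrak g^{-1}\otimes\overline K$.

By Theorem 2.4(a), this branch belongs to a formal subtorus of the same dimension. By Theorem 2.1(b), that subtorus has cocharacter space $\mathfrak g^{-1}$, so it reduces to $\mathscr T_{f,x}$. Thus $\mathrm{logAL}_p$ holds, and (1) applies. ∎

*Proof of Theorem 1.2(4).* By $\mathrm{MT}_p$, the space of Tate classes on $A_{\bar\eta}$ has the same dimension as the space of Hodge classes on the geometric generic fibre over $\mathcal S$. The latter classes are algebraic by hypothesis. Specialization from that fibre to $A_{\bar\eta}$ is an isomorphism on $l$-adic cohomology and preserves algebraic classes. So algebraic classes span the Tate classes. ∎

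## 5. Proof of $\mathrm{MT}_p\Rightarrow\mathrm{geoAO}_p$

### 5.1. Preparation

As in [J25], the reduction of [J23, §4.4] allows us to assume that $f$ *separates factors*. This means:

- $X\subseteq\prod_i\mathscr A^{\mathrm{ord}}_{g_i,\mathbb F}$ and $\mathcal S=\prod_i\mathcal S_i$;
- $\mathfrak h^{\mathrm{der}}=\bigoplus_i\mathfrak h_i$, where $\mathfrak h_i$ is $\mathbb Q$-simple and acts only on the $i$-th summand of $V_{\mathrm B}$.

Theorem 1.2(2) then becomes the following statement, in which closures are taken in the ordinary locus.

**Proposition 5.1.** *Assume $\mathrm{MT}_p$, and suppose that $X$ contains a dense collection of positive dimensional special subvarieties. Then, for some $i$, the closure of $X$ is the product of a component of $\mathcal S^{\mathrm{ord}}_{i,\mathbb F}$ and a subvariety of the remaining factors.*

We use two results of Chai.

- **(C1)** [Ch03, §2] The Serre–Tate tori at the points of $X$ form a family $\mathcal U\otimes\widehat{\mathbb G}_m$, namely the completion of $X\times\mathscr A_g$ along the graph of $f$.
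- **(C2)** [Ch08] An integral closed formal subscheme of a formal torus over $\mathbb F$ is a subtorus if it is stable under an open subgroup of $\mathbb Z_p^\times$.

**Lemma 5.2.** *Under the hypotheses of Proposition 5.1, every $X^{/x}$ contains a nonzero subtorus whose cocharacter space $\mathfrak r$ is stable under $Z_G(\mu)$.*

*Proof.* Let $X_n$ be the connected Galois cover of the finite field model that trivializes $\mathcal U/p^n$, with compatible base points above $x$. By (C1), each primitive $v\in\mathfrak u_\Lambda/p^n$ defines a morphism $X_n\times\mu_{p^n}\to\mathscr A_g$. The locus in $X_n$ over which it factors through $X$ is closed.

By Theorem 2.4(a), $X^{/y}$ contains a nonzero subtorus for a dense set of points $y$. So these finitely many closed loci have dense union, and one of them is all of $X_n$. By compactness, a single primitive $v\in\mathfrak u_\Lambda$ works for every $n$. Evaluating at all points above $x$, we find that $X^{/x}$ contains the image of every cocharacter in $\Gamma v$.

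The closure of these images in $X^{/x}$ is stable under $\mathbb Z_p^\times$. By (C2), it is a finite union of subtori. By Theorem 2.3(b), the union of their cocharacter spaces contains the irreducible variety $Z_G(\mu)v$, so one of them contains it. Take $\mathfrak r$ to be the span of this orbit. ∎

### 5.2. The proof

*Proof of Proposition 5.1.* Take a maximal point $x$, and let $\mathfrak r\subseteq\mathfrak h^{-1}$ be as in Lemma 5.2.

Let $\mathfrak s$ be a geometric simple factor of $\mathfrak h$ with $\mathfrak s^{-1}\ne0$. The $\mathfrak s^0$-module $\mathfrak s^{-1}$ is irreducible, since any lowest weight vector in it is a lowest root vector of $\mathfrak s$. The component of $-d\mu$ in $\mathfrak s^0$ acts on $\mathfrak h^{-1}$ as the projector onto $\mathfrak s^{-1}$. So $\mathfrak r_{\overline{\mathbb Q}_p}$ contains some such $\mathfrak s^{-1}$. Say $\mathfrak s$ is a factor of $\mathfrak h_i$. Replace $\mathfrak r$ by $\mathfrak r\cap\mathfrak h_{i,\mathbb Q_p}$, and write $x=(x_i,x')$.

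Let $Y$ be the Zariski closure of the torus of $\mathfrak r$ in the henselization of $\prod_j\mathscr A_{g_j,\mathbb F}$ at $x$. It maps into $X\cap(\mathscr A_{g_i}\times\{x'\})$. Its ring is an excellent henselian domain, so its completion $Y^{/x}$ is integral.

Elements of $S(\mathbb Q)$ that are $p$-adically close to $1$ are prime-to-$p$ self-quasi-isogenies of $A_x$. They act on the henselization through étale Hecke correspondences. They preserve $\mathfrak r$, hence $Y$. Tori are unirational, so the closure of $S(\mathbb Q)$ in $S(\mathbb Q_p)$ is open. By continuity, $Y^{/x}$ is stable under $\mu(1+p^n\mathbb Z_p)$ for large $n$. This group acts by scalars, so $Y^{/x}$ is a torus by (C2).

We may thus spread $Y$ out to a smooth connected pointed variety mapping to $X\cap(\mathscr A_{g_i}\times\{x'\})$. Let $G_Y\subseteq H_{\mathbb Q_p}$ be its $p$-adic monodromy group. It is reductive and contains the maximal torus $S$ of $H$, so its set of roots is symmetric. By Theorem 2.3(a), its Lie algebra contains $\mathfrak s^{-1}$, hence $\mathfrak s^1$, hence $\mathfrak s$. By Lemma 4.1 it is defined over $\mathbb Q$, so it contains $\mathfrak h_i$. Theorem 2.3(a) now gives
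$$\dim Y=\dim\mathfrak g_Y^{-1}\geq\dim\mathfrak h_i^{-1}=\dim\mathcal S_i.$$
Therefore the closure of $X$ contains $\mathcal C\times\{x'\}$, for a component $\mathcal C$ of $\mathcal S^{\mathrm{ord}}_{i,\mathbb F}$ through $x_i$.

There are finitely many pairs $(i,\mathcal C)$, and maximal points are dense. So one pair occurs for a dense set of $x$. The closure of $X$ is then $\mathcal C\times X'$, where $X'$ is the closure of the projection of $X$ to the remaining factors. ∎

## References

[Al] J. Alper, *Adequate moduli spaces and geometrically reductive group schemes*, Algebr. Geom. 1 (2014).

[BdS] A. Borel and J. de Siebenthal, *Les sous-groupes fermés de rang maximum des groupes de Lie clos*, Comment. Math. Helv. 23 (1949).

[Bo] J.-B. Bost, *Germs of analytic varieties in algebraic varieties: canonical metrics and arithmetic algebraization theorems*, in Geometric Aspects of Dwork Theory (2004).

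[Ch03] C.-L. Chai, *Families of ordinary abelian varieties: canonical coordinates, $p$-adic monodromy, Tate-linear subvarieties and Hecke orbits*, preprint (2003).

[Ch08] C.-L. Chai, *A rigidity result for $p$-divisible formal groups*, Asian J. Math. 12 (2008).

[CS] J.-L. Colliot-Thélène and J.-J. Sansuc, *Fibrés quadratiques et composantes connexes réelles*, Math. Ann. 244 (1979).

[DA20] M. D'Addezio, *The monodromy groups of lisse sheaves and overconvergent $F$-isocrystals*, Selecta Math. 26 (2020).

[DA23] M. D'Addezio, *Parabolicity conjecture of $F$-isocrystals*, Ann. of Math. 198 (2023).

[DvH] M. D'Addezio and P. van Hoften, *Hecke orbits on Shimura varieties of Hodge type*, arXiv:2205.10344.

[dJ] A. J. de Jong, *Homomorphisms of Barsotti–Tate groups and crystals in positive characteristic*, Invent. Math. 134 (1998).

[Fa] G. Faltings, *Integral crystalline cohomology over very ramified valuation rings*, J. Amer. Math. Soc. 12 (1999).

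[J23] R. Jiang, *$p$-adic monodromy and mod $p$ unlikely intersections, I*, arXiv:2308.06854.

[J25] R. Jiang, *$p$-adic monodromy and mod $p$ unlikely intersections, II*, arXiv:2512.00687.

[Ka] N. Katz, *Serre–Tate local moduli*, in Lecture Notes in Math. 868 (1981).

[Ke] K. Kedlaya, *Notes on isocrystals*, J. Number Theory 237 (2022).

[Ki] M. Kisin, *Integral models for Shimura varieties of abelian type*, J. Amer. Math. Soc. 23 (2010).

[LP] M. Larsen and R. Pink, *Abelian varieties, $\ell$-adic representations, and $\ell$-independence*, Math. Ann. 302 (1995).

[Me] W. Messing, *The crystals associated to Barsotti–Tate groups*, Lecture Notes in Math. 264 (1972).

[Mi] J. S. Milne, *Rational Tate classes*, Mosc. Math. J. 9 (2009).

[Mo] B. Moonen, *Linearity properties of Shimura varieties, II*, Compositio Math. 114 (1998).

[No] R. Noot, *Models of Shimura varieties in mixed characteristic*, J. Algebraic Geom. 5 (1996).

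[Po] H. Pohlmann, *Algebraic cycles on abelian varieties of complex multiplication type*, Ann. of Math. 88 (1968).

[Ts] J. Tsimerman, *The André–Oort conjecture for $\mathcal A_g$*, Ann. of Math. 187 (2018).

[Xi] J. Xia, *Crystalline Hodge cycles and Shimura curves in positive characteristics*, arXiv:1311.0940.
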